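\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{mthm*}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{para}[lem]{}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\xx}{\boldsymbol{x}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{lem}

\begin{document}

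\title[Modules with free endomorphism rings]{The Auslander-Reiten Conjecture for modules with free endomorphism rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a commutative noetherian local ring. Assume that
\begin{enumerate}[\rm(a)]
\item
$S$ has a local homomorphism of finite flat dimension to a positively graded artinian algebra over a field of characteristic different from $2$; or
\item
$S$ is Cohen-Macaulay, and its localization at each minimal prime is Gorenstein or satisfies (a).
\end{enumerate}
We prove that a finitely generated $S$-module $M$ is free whenever $\End_S(M)$ is free and $\Ext^i_S(M,M\oplus S)=0$ for all $i\geq 1$. In particular, semidualizing modules over these rings satisfy the Auslander-Reiten Conjecture. The main tool bounds the number of Tor-independent copies of a non-free graded module by its length. An application to na\"{\i}ve liftings of DG modules is included.
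\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In this paper, rings are commutative and noetherian unless they are endomorphism rings or their quotients. Modules are finitely generated, with the exception of DG modules and of the targets of ring homomorphisms.\vspace{5pt}

The Auslander-Reiten Conjecture~\cite{AR, ADS} predicts that a module $M$ over a local ring $S$ is free if
\begin{equation}
\Ext^i_S(M,M\oplus S)=0\quad\text{for all } i\geq 1. \tag{AR}
\end{equation}
Auslander, Ding, and Solberg~\cite{ADS} proved this for complete intersections by lifting modules. Nasseh, Ono, and Yoshino~\cite{NOY} extended the lifting method to finite free extensions of differential graded (DG) algebras, and they showed that its extension to infinitely many variables would imply the conjecture. Non-commutative finite dimensional algebras that violate the conjecture were recently constructed in~\cite{OAI1, OAI2}. Over commutative rings, B\"ohmler and Marczinzik~\cite{BM} showed that the vanishing in (AR) for $i=1,2$ does not force freeness. A proof for a class of commutative rings must therefore use commutativity in some way, and in general it needs more than the first two Ext modules.

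The best known special case is that of the canonical module $\omega$ of a Cohen-Macaulay ring. There the conjecture becomes the commutative version of a conjecture of Tachikawa. Avramov, Buchweitz, and \c{S}ega~\cite{ABS} and Lyle, Monta\~no, and Sather-Wagstaff~\cite{LMS} proved the following cases of it.

\begin{thm}[\cite{ABS, LMS}]\label{thm:old}
Let $S$ be a Cohen-Macaulay local ring with canonical module $\omega$ such that $\Ext^i_S(\omega,S)=0$ for all $i\geq 1$. Then $S$ is Gorenstein in each of the following cases:
\begin{enumerate}[\rm(a)]
\item
$S$ is the localization at the irrelevant ideal of a positively graded algebra over a field of characteristic different from $2$;
\item
$S$ is generically Gorenstein.
\end{enumerate}
\end{thm}

The case of residue characteristic $2$ follows from the Tor-persistence theorem in~\cite{TP}. The canonical module satisfies $\End_S(\omega)\cong S$, so it is natural to ask about all modules whose endomorphism ring is free. This class contains the semidualizing modules. Ghosh and Samanta~\cite{GS} treat such modules under the additional hypothesis that $M$ or its dual has finite Gorenstein dimension. Our main result needs no such hypothesis, and it does not require $S$ or $M$ to be graded; see~\ref{para:graded} for terminology.

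\begin{mthm*}
Let $S$ be a local ring that satisfies one of the following conditions:
\begin{enumerate}[\rm(a)]
\item
there is a local homomorphism of finite flat dimension from $S$ to a graded artinian algebra over a field of characteristic different from $2$; or
\item
$S$ is Cohen-Macaulay, and for every minimal prime $\fp$ the ring $S_\fp$ is Gorenstein or satisfies {\rm(a)}.
\end{enumerate}
If an $S$-module $M$ satisfies {\rm(AR)} and $\End_S(M)$ is a free $S$-module, then $M$ is free.
\end{mthm*}

Taking $M=\omega$ recovers Theorem~\ref{thm:old}. It also proves Tachikawa's conjecture for every ring as in (a). The hypothesis in Theorem~\ref{thm:old} gives $\Tor^S_{i}(\omega,\omega)=0$ for $i\geq 1$. For a semidualizing module $C$, condition (AR) instead controls a triple tensor product $C\lotimes_S C\lotimes_S C^{\dagger}$, with $C^\dagger=\Hom_S(C,\omega)$. The next result, proved in Section~\ref{sec:powers}, handles an arbitrary extra factor and arbitrary powers. Here $\ell$ denotes length.

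\begin{thm}\label{thm:powers}
Let $G$ be a graded artinian algebra over a field $k$, and let $M$ and $L$ be non-zero graded $G$-modules. Set $m=\lceil \ell(M)/\ell(G)\rceil+1$, and assume that $m!$ is invertible in $k$. If the complex
$$
\underbrace{M\lotimes_G\cdots\lotimes_G M}_{m}\lotimes_G L
$$
has homology only in degree $0$, then $M$ is free.
\end{thm}

Recall that Tor-persistence can fail when $\operatorname{char}k\neq 2$; see~\cite{TP}. Theorem~\ref{thm:powers} provides a substitute in which the power depends on the length of the module.

The idea of comparing the Hilbert series of a tensor square with that of an exterior square is taken from~\cite{LMS}; see also Walker~\cite{Walker}. The proof of case (b) adapts the generic argument of~\cite{ABS}. What we add is Theorem~\ref{thm:powers} in the generality above, and the reductions in Sections~\ref{sec:free} and~\ref{sec:main} that lead from ungraded modules over ungraded rings to that theorem. Section~\ref{sec:apps} contains two further cases of the conjecture and the application to na\"{\i}ve liftings.

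These results fall short of the two central problems in this area. We do not settle the Auslander-Reiten Conjecture for commutative Gorenstein rings, where Main Theorem is elementary and our only contribution is Corollary~\ref{cor:selfdual}. Nor do we settle Tachikawa's conjecture for arbitrary artinian local rings; see~\ref{para:limits}.

\section{Terminology and preliminaries}\label{sec:prelim}

We use~\cite{BH} as a general reference. Complexes are indexed homologically, and $\simeq$ denotes an isomorphism in the derived category.

\begin{para}\label{para:graded}
A \emph{positively graded algebra} over a field $k$ is a finitely generated $k$-algebra $G=\bigoplus_{i\geq 0}G_i$ with $G_0=k$. It need not be generated in degree $1$. If $\dim_kG<\infty$, we call $G$ a \emph{graded artinian algebra}. The Hilbert series of a graded vector space $V$ is $H_V(t)=\sum_j(\dim_kV_j)t^j$. For a graded module $M$ over a graded artinian algebra, $H_M(t)$ is a Laurent polynomial and $H_M(1)=\ell(M)$.
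\end{para}

\begin{para}\label{para:matlis}
Let $G$ be an artinian local ring, let $\omega_G$ be the injective hull of its residue field, and write $(-)^\vee=\Hom_G(-,\omega_G)$. If $G$ is a graded artinian $k$-algebra, we identify $(-)^\vee$ with $\Hom_k(-,k)$, so that duals of graded modules are graded. Let $Y$ be a bounded below complex with finitely generated homology modules, and let $N$ be a $G$-module. For all $i$ we have
\begin{equation}\label{eq:matlis}
\HH_i(Y\lotimes_G N^\vee)\cong \Ext^i_G(Y,N)^\vee.
\end{equation}
\end{para}

\begin{para}\label{para:sdm}
A module $M$ over a ring $S$ is \emph{self-orthogonal} if $\Ext^i_S(M,M)=0$ for all $i\geq 1$. A self-orthogonal module $C$ is \emph{semidualizing} if the homothety $S\to\End_S(C)$ is bijective. The \emph{Bass class} of a semidualizing module $C$ consists of the modules $M$ for which $\RHom_S(C,M)\simeq\Hom_S(C,M)$ and the evaluation morphism $C\lotimes_S\Hom_S(C,M)\to M$ is an isomorphism.
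\end{para}

\begin{para}\label{para:basechange}
Let $S\to G$ be a ring homomorphism of finite flat dimension. For $S$-modules $M$ and $N$, adjunction and the tensor evaluation isomorphism~\cite[Lemma 4.4]{AF} give
\begin{equation}\label{eq:basechange}
\RHom_S(M,N)\lotimes_SG\simeq\RHom_G(M\lotimes_SG,N\lotimes_SG).
\end{equation}
\end{para}

\begin{para}\label{para:canonical}
Let $S$ be a Cohen-Macaulay local ring with canonical module $\omega$. The associated primes of $\omega$ are the minimal primes of $S$. If $C$ is a maximal Cohen-Macaulay module, then $\RHom_S(C,\omega)\simeq\Hom_S(C,\omega)$. Every complex $Z$ with finitely generated homology modules satisfies $Z\simeq\RHom_S(\RHom_S(Z,\omega),\omega)$; see~\cite[Section 3.3]{BH} and~\cite[V.2.1]{Hartshorne}.
\end{para}

\section{Exterior powers and proof of Theorem~\ref{thm:powers}}\label{sec:powers}

In this section, $G$ is a graded artinian algebra over a field $k$. We prove a version of Theorem~\ref{thm:powers} in which $L$ is replaced by a complex.

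\begin{defn}
A complex $F$ of graded free $G$-modules of finite rank is \emph{admissible} if $F_i=0$ for $i<0$ and, for each integer $j$, only finitely many $F_i$ have a basis element of degree at most $j$. Its \emph{Euler series} is
$$
P_F(t)=\sum_{i\geq 0}(-1)^iH_{F_i\otimes_Gk}(t)\in\mathbb{Z}(\!(t)\!).
$$
\end{defn}

\begin{para}\label{para:euler}
Direct summands and tensor products of admissible complexes are admissible, and $P_{F\otimes_GF'}=P_FP_{F'}$. In each internal degree, an admissible complex $F$ is a bounded complex of finite dimensional vector spaces. Hence
\begin{equation}\label{eq:euler}
\sum_{i\geq 0}(-1)^iH_{\HH_i(F)}(t)=H_G(t)P_F(t).
\end{equation}
The minimal graded free resolution $F$ of a graded module $M$ is admissible. In this case $P_F=H_M/H_G$ is a rational function that is regular at $t=1$, with value
$$
\rho(M):=\ell(M)/\ell(G).
$$
\end{para}

\begin{para}\label{para:exterior}
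Let $F$ be admissible, and assume that $m!$ is invertible in $k$. The symmetric group $\mathfrak{S}_m$ acts by chain maps on $F^{\otimes m}=F\otimes_G\cdots\otimes_GF$. The signs in this action are determined by homological degrees. The idempotent
$$
\varepsilon=\frac{1}{m!}\sum_{g\in\mathfrak{S}_m}\operatorname{sgn}(g)g
$$
defines a direct summand $\Lambda^mF=\varepsilon F^{\otimes m}$.

Define polynomials $\lambda_m\in\mathbb{Q}[x_1,\ldots,x_m]$ by
$$
\sum_{m\geq 0}\lambda_m(x_1,\ldots,x_m)s^m=\exp\Big(\sum_{c\geq 1}(-1)^{c-1}x_c\frac{s^c}{c}\Big).
$$
When every $x_c$ equals $x$, the right side is $(1+s)^x$. Thus
\begin{equation}\label{eq:binomial}
\lambda_m(x,\ldots,x)=\frac{x(x-1)\cdots(x-m+1)}{m!}=\binom{x}{m}.
\end{equation}
\end{para}

\begin{lem}\label{lem:lambda}
In the setting of~\ref{para:exterior}, we have
$$
P_{\Lambda^mF}(t)=\lambda_m\big(P_F(t),P_F(t^2),\ldots,P_F(t^m)\big).
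$$
\end{lem}

\begin{proof}
Let $V^+$ and $V^-$ be the parts of $F\otimes_Gk$ of even and odd homological degree. Since $m!$ is invertible, there is an isomorphism of bigraded vector spaces
$$
(\Lambda^mF)\otimes_Gk\cong\bigoplus_{a+b=m}\Lambda^aV^+\otimes_k\operatorname{Sym}^bV^-.
$$
The summand indexed by $(a,b)$ lies in homological degrees of the same parity as $b$. Choose homogeneous bases of $V^+$ and $V^-$, and write $|v|$ for internal degree. Then $P_{\Lambda^mF}$ is the coefficient of $s^m$ in the product over these bases
$$
\prod_{v\in V^+}(1+st^{|v|})\prod_{v\in V^-}(1+st^{|v|})^{-1}.
$$
This product is defined in $\mathbb{Q}(\!(t)\!)[\![s]\!]$ because $F$ is admissible. Its logarithm is $\sum_{c\geq 1}(-1)^{c-1}P_F(t^c)s^c/c$, and the formula follows.
\end{proof}

\begin{thm}\label{thm:complex}
Let $M$ be a non-zero graded $G$-module with minimal graded free resolution $F$. Set $m=\lceil\rho(M)\rceil+1$, and assume that $m!$ is invertible in $k$. Suppose that there is an admissible complex $X$ with $\HH_0(X)\neq 0$ and
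$$
\HH_i(F^{\otimes m}\otimes_GX)=0\quad\text{for all } i\geq 1.
$$
Then $M$ is free.
\end{thm}

\begin{proof}
Write $\rho=\rho(M)>0$ and $P=P_F$, and set
$$
T=\HH_0(F^{\otimes m}\otimes_GX)=M^{\otimes m}\otimes_G\HH_0(X).
$$
This module is non-zero by Nakayama's Lemma. The direct summand $\Lambda^mF\otimes_GX$ also has homology only in degree $0$, where it is $\varepsilon T$. By~\eqref{eq:euler} and Lemma~\ref{lem:lambda},
$$
H_T=H_G\,P_X\,P^m\quad\text{and}\quad H_{\varepsilon T}=H_G\,P_X\,\lambda_m\big(P(t),\ldots,P(t^m)\big).
$$
Eliminating $P_X$ gives
$$
H_{\varepsilon T}(t)\,P(t)^m=H_T(t)\,\lambda_m\big(P(t),\ldots,P(t^m)\big).
$$
This is an identity of rational functions that are regular at $t=1$, and each $P(t^c)$ takes the value $\rho$ there. By~\eqref{eq:binomial} we obtain
\begin{equation}\label{eq:length}
\ell(\varepsilon T)\,\rho^m=\ell(T)\binom{\rho}{m}.
\end{equation}
The factors $\rho-j$ with $0\leq j\leq m-2$ are positive, while $\rho-(m-1)=\rho-\lceil\rho\rceil\leq 0$. The left side of~\eqref{eq:length} is non-negative. Therefore $\rho=m-1$ and $\varepsilon T=0$.

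On the other hand,
$$
(\varepsilon T)\otimes_Gk\cong\Lambda^m_k(M\otimes_Gk)\otimes_k\big(\HH_0(X)\otimes_Gk\big),
$$
and the last factor is non-zero. So $\dim_k(M\otimes_Gk)\leq m-1=\rho$, and there is a surjection $G^{\rho}\to M$. Its source and target have the same length, so it is bijective.
\end{proof}

\begin{para}{\emph{Proof of Theorem~\ref{thm:powers}.}}
Apply Theorem~\ref{thm:complex}, with $X$ the minimal graded free resolution of $L$.\qed
\end{para}

We will mostly use Theorem~\ref{thm:complex} with $m=2$. The next lemma shows that this is the right value for semidualizing modules.

\begin{lem}\label{lem:rho}
If $C$ is a graded semidualizing $G$-module, then $C\lotimes_GC^\vee\simeq\omega_G$ and $\rho(C)=1$.
\end{lem}

\begin{proof}
The first assertion follows from~\eqref{eq:matlis}. Apply~\eqref{eq:euler} to the tensor product of the minimal resolutions of $C$ and $C^\vee$, and evaluate at $t=1$. This gives $\ell(\omega_G)=\ell(G)\rho(C)\rho(C^\vee)$. Matlis duality preserves length, so $\rho(C)^2=1$.
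\end{proof}

\section{Free endomorphism rings and gradings}\label{sec:free}

This section provides the three reductions needed for Main Theorem. They pass to artinian rings, to semidualizing modules, and to graded modules.

\begin{lem}\label{lem:artinian}
Let $S\to G$ be a local homomorphism of finite flat dimension, with $G$ artinian. Let $M$ be a non-zero self-orthogonal $S$-module such that $E=\End_S(M)$ is free, and set $Y=M\otimes_SG$. Then:
\begin{enumerate}[\rm(1)]
\item
$\Tor^S_i(M,G)=0$ for all $i\geq 1$, and $M$ is free if and only if $Y$ is free;
\item
$Y$ is self-orthogonal, and the natural map $E\otimes_SG\to\End_G(Y)$ is bijective;
\item
if $\Ext^i_S(M,S)=0$ for all $i\geq 1$, then $\Ext^i_G(Y,G)=0$ for all $i\geq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
The complex $Z=M\lotimes_SG$ has bounded, finitely generated homology over $G$, and $\HH_0(Z)=Y\neq 0$. Let $h$ be the largest integer with $\HH_h(Z)\neq 0$. Then
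$$
\HH_h\big(\RHom_G(Z,Z)\big)\cong\Hom_G\big(\HH_0(Z),\HH_h(Z)\big),
$$
which is non-zero because $G$ is artinian and local. By~\eqref{eq:basechange}, however, $\RHom_G(Z,Z)\simeq E\otimes_SG$. Hence $h=0$, which proves the vanishing in (1) and also (2). Tensoring a minimal free resolution of $M$ with $G$ now gives a minimal free resolution of $Y$, which completes (1).

Under the hypothesis of (3), the isomorphism~\eqref{eq:basechange} reads
$$
\RHom_G(Y,G)\simeq\Hom_S(M,S)\lotimes_SG.
$$
The right side has no homology in negative degrees.
\end{proof}

\begin{prop}\label{prop:sum}
Let $(S,\fn)$ be a complete Cohen-Macaulay local ring whose residue field $k$ is algebraically closed. Let $M$ be a non-zero self-orthogonal $S$-module such that $E=\End_S(M)$ is free. Then $M\cong C^r$ for some $r\geq 1$ and some maximal Cohen-Macaulay semidualizing module $C$.
\end{prop}

\begin{proof}
Let $\xx$ be a maximal $S$-regular sequence, possibly empty. Set $G=S/(\xx)$ and $Y=M/\xx M$. By Lemma~\ref{lem:artinian}, the module $M$ is maximal Cohen-Macaulay, and $E'=\End_G(Y)\cong E/\xx E$ is free over $G$. We first show that $\overline{E}=E/\fn E$ is a matrix algebra over $k$.

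Consider the homomorphism of $E'$-bimodules
$$
Y\otimes_GY^\vee\longrightarrow\Hom_G(E',\omega_G),\qquad y\otimes f\longmapsto\big(\alpha\mapsto f(\alpha y)\big).
$$
It is bijective, since its Matlis dual is the adjunction isomorphism. Apply $-\otimes_Gk$. As $E'$ is free, the target becomes a direct sum of $\tau=\dim_k(\omega_G\otimes_Gk)$ copies of $\Hom_k(\overline{E},k)$. Taking $k$-duals gives an isomorphism of $\overline{E}$-bimodules
$$
\overline{E}^{\,\tau}\cong U\otimes_kW,
$$
where $U=\Hom_k(Y^\vee\otimes_Gk,k)$ is a left module and $W=\Hom_k(Y\otimes_Gk,k)$ is a right module. For every left $\overline{E}$-module $Z$ it follows that
$$
Z^{\tau}\cong U\otimes_k(W\otimes_{\overline{E}}Z)
$$
is a direct sum of copies of $U$. Taking $Z$ simple shows that $U$ is a direct sum of copies of one simple module. Taking $Z=\overline{E}$ then shows that the same is true of $\overline{E}$. Thus $\overline{E}$ is a simple algebra, and so it is the algebra of $r\times r$ matrices over $k$ for some $r$.

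Since $S$ is complete and $E$ is module-finite, the diagonal matrix units lift to orthogonal, pairwise equivalent idempotents $e_1,\ldots,e_r\in E$ with sum $1$. Hence $M\cong C^r$ with $C=e_1M$. The module $C$ is self-orthogonal and maximal Cohen-Macaulay. Its endomorphism ring $e_1Ee_1$ is a direct summand of the $S$-module $E$, so it is free. Modulo $\fn$ it has basis $e_1$. Therefore the homothety $S\to\End_S(C)$ is bijective.
\end{proof}

The next lemma is a standard consequence of Voigt's lemma. We include the proof for completeness.

\begin{lem}\label{lem:gradable}
Let $G$ be a graded artinian algebra over an algebraically closed field $k$, and let $M$ be a $G$-module with $\Ext^1_G(M,M)=0$. After all degrees in $G$ are multiplied by a suitable positive integer, $M$ has the structure of a graded $G$-module.
\end{lem}

\begin{proof}
Let $n=\dim_kM$. View $M$ as a point $\varphi\colon G\to\End_k(k^n)$ of the variety of $G$-module structures on $k^n$. Voigt's lemma~\cite[Section 1]{Gabriel} says that the $\mathrm{GL}_n$-orbit of $\varphi$ is open when $\Ext^1_G(M,M)=0$.

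For $z\in k^\times$, define $\varphi_z$ by $\varphi_z(a)=z^i\varphi(a)$ for $a\in G_i$. The set of $z$ for which $\varphi_z$ lies in the orbit of $\varphi$ is an open subgroup of $k^\times$, so it equals $k^\times$. Hence the algebraic group
$$
\Gamma=\{(g,z)\in\mathrm{GL}_n(k)\times k^\times\mid g\varphi(a)g^{-1}=\varphi_z(a)\text{ for all } a\in G\}
$$
maps onto $k^\times$. A maximal torus of $\Gamma$ then maps onto $k^\times$ as well; see~\cite[Proposition 11.14]{Borel}. So $\Gamma$ has a one-parameter subgroup of the form $z\mapsto(\gamma(z),z^e)$ with $e\geq 1$. The weight spaces $M_j$ of $\gamma$ satisfy $G_iM_j\subseteq M_{j+ei}$.
\end{proof}

\section{Passage to minimal primes and proof of Main Theorem}\label{sec:main}

Case (b) of Main Theorem rests on the following result, which holds in every characteristic.

\begin{prop}\label{prop:generic}
Let $S$ be a Cohen-Macaulay local ring, and let $M$ be an $S$-module that satisfies {\rm(AR)} and has $\End_S(M)$ free. If $M_\fp$ is free for every minimal prime $\fp$ of $S$, then $M$ is free.
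\end{prop}

\begin{proof}
We may assume that $M\neq 0$. By~\cite[$0_{\mathrm{III}}$, 10.3.1]{EGA} and completion, there is a flat local homomorphism $S\to S'$ such that $S'$ is complete and the closed fiber is an algebraically closed field. The ring $S'$ is Cohen-Macaulay, and its minimal primes contract to minimal primes of $S$. The hypotheses ascend to $S'$ and the conclusion descends, so we may replace $S$ by $S'$. By Proposition~\ref{prop:sum} we may then assume that $M=C$ is a maximal Cohen-Macaulay semidualizing module.

Let $\omega$ be the canonical module, and set $C^\dagger=\Hom_S(C,\omega)$ and $C^*=\Hom_S(C,S)$. Adjunction,~\ref{para:canonical}, and (AR) give
\begin{align*}
\RHom_S(C\lotimes_SC^\dagger,\omega)&\simeq\RHom_S(C,C)\simeq S,\\
\RHom_S(C\lotimes_S\omega,\omega)&\simeq\RHom_S(C,S)\simeq C^*.
\end{align*}
Dualizing again and taking $\HH_0$, we get $C\otimes_SC^\dagger\cong\omega$ and $C\otimes_S\omega\cong\Hom_S(C^*,\omega)$. Hence
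$$
T=C\otimes_SC\otimes_SC^\dagger\cong\Hom_S(C^*,\omega)
$$
embeds in a direct sum of copies of $\omega$. In particular, every associated prime of $T$ is a minimal prime of $S$.

Let $\sigma$ be the automorphism of $T$ that interchanges the first two factors. For each minimal prime $\fp$, the module $C_\fp$ is free and semidualizing, so it has rank $1$ and $\sigma_\fp=\id$. The image of $\sigma-\id$ is thus a submodule of $T$ with no associated primes. So $\sigma=\id$. Tensoring with the residue field $k$, we see that the interchange of factors is the identity on $(C\otimes_Sk)\otimes_k(C\otimes_Sk)$. Therefore $C$ is cyclic. It is also faithful, so $C\cong S$.
\end{proof}

\begin{para}{\emph{Proof of Main Theorem.}}
We may assume that $M\neq 0$.

(a) Let $S\to G$ be the given homomorphism, where $G$ is a graded artinian algebra over $k$. Extending scalars is flat, so we may assume that $k$ is algebraically closed. By Lemma~\ref{lem:artinian}, we may replace $S$ by $G$ and $M$ by $M\otimes_SG$. By Proposition~\ref{prop:sum}, we may assume that $M=C$ is semidualizing. By Lemma~\ref{lem:gradable}, we may assume that $C$ is graded.

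Lemma~\ref{lem:rho} gives $\rho(C)=1$ and
$$
C\lotimes_GC\lotimes_GC^\vee\simeq C\lotimes_G\omega_G.
$$
By~\eqref{eq:matlis}, the $i$-th homology of this complex is $\Ext^i_G(C,G)^\vee$, which vanishes for $i\geq 1$. Theorem~\ref{thm:powers}, with $m=2$ and $L=C^\vee$, shows that $C$ is free.

(b) Let $\fp$ be a minimal prime of $S$. If $S_\fp$ satisfies (a), then $M_\fp$ is free by the case just proved. Suppose that $S_\fp$ is Gorenstein. Since $\End_{S_\fp}(M_\fp)$ is free and non-zero, $M_\fp$ is faithful. So some element of $M_\fp$ is not killed by the simple socle of $S_\fp$. This element generates a copy of $S_\fp$, which splits off because $S_\fp$ is self-injective. It follows that $M_\fp$ is a direct summand of $\End_{S_\fp}(M_\fp)$, and hence it is free. Proposition~\ref{prop:generic} now completes the proof.\qed
\end{para}

\begin{cor}\label{cor:sdm}
Let $S$ be as in Main Theorem.
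\begin{enumerate}[\rm(1)]
\item
If $C$ is a semidualizing module with $\Ext^i_S(C,S)=0$ for all $i\geq 1$, then $C\cong S$.
\item
If $S$ is Cohen-Macaulay with canonical module $\omega$, and $\Ext^i_S(\omega,S)=0$ for all $i\geq 1$, then $S$ is Gorenstein.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is a special case of Main Theorem. Part (2) is the case $C=\omega$.
\end{proof}

\begin{para}\label{para:examples}
We list some rings to which Main Theorem applies. All fields here have characteristic different from $2$.

Let $R$ be a Cohen-Macaulay positively graded algebra. Its localization at the irrelevant ideal, and the completion of that localization, satisfy (a): factor out a homogeneous system of parameters. Moreover, if $S\to S'$ is a local homomorphism of finite flat dimension and $S'$ satisfies (a), then so does $S$.

Condition (b) holds for every generically Gorenstein Cohen-Macaulay ring, in any characteristic. It also holds for every Cohen-Macaulay quotient $Q/I$ of a regular local ring $Q$ containing a field, provided that at each minimal prime $\fp$ of $I$ the ideal $I_\fp$ is generated by monomials in a regular system of parameters of $Q_\fp$. This follows from Cohen's structure theorem. Cohen-Macaulay quotients by symbolic powers of radical ideals are of this form.
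\end{para}

\section{Further cases of the conjecture and na\"{\i}ve lifting property}\label{sec:apps}

Theorem~\ref{thm:complex} also applies to modules whose endomorphism rings are not free. The first application does not require self-orthogonality. It shows that a non-zero graded module satisfying (AR) cannot lie in the Bass class of a non-free graded semidualizing module.

\begin{thm}\label{thm:bass}
Let $R$ be a Cohen-Macaulay positively graded algebra over a field of characteristic different from $2$, and let $C$ be a graded semidualizing $R$-module. If the Bass class of $C$ contains a non-zero graded module $M$ with $\Ext^i_R(M,R)=0$ for all $i\geq 1$, then $C$ is free.
\end{thm}

\begin{proof}
Let $\xx$ be a homogeneous system of parameters, and set $G=R/(\xx)$ and $\overline{C}=C/\xx C$. Apply Lemma~\ref{lem:artinian} to the localization of $R$ at the irrelevant ideal. It shows that $\overline{C}\simeq C\lotimes_RG$ is semidualizing over $G$, and that it suffices to prove that $\overline{C}$ is free.

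Let $F'$ be the minimal graded $R$-free resolution of the non-zero module $\Hom_R(C,M)$. Let $F''$ be the minimal graded $G$-free resolution of $\overline{C}^\vee$. The complex $X=(F'\otimes_RG)\otimes_GF''$ is admissible, and $\HH_0(X)\neq 0$. Set $Y=M\lotimes_RG$. Since $M$ lies in the Bass class, $Y\simeq\overline{C}\lotimes_G(F'\otimes_RG)$. Together with Lemma~\ref{lem:rho}, this gives
$$
\overline{C}\lotimes_G\overline{C}\lotimes_GX\simeq Y\lotimes_G\omega_G.
$$
The $i$-th homology of this complex is $\Ext^i_G(Y,G)^\vee$. It vanishes for $i\geq 1$, because $\RHom_G(Y,G)\simeq\Hom_R(M,R)\lotimes_RG$ by~\eqref{eq:basechange}. As $\rho(\overline{C})=1$, Theorem~\ref{thm:complex} shows that $\overline{C}$ is free.
\end{proof}

The second application includes Gorenstein rings, over which $M^\vee\cong\Hom_G(M,G)$.

\begin{cor}\label{cor:selfdual}
Let $G$ be a graded artinian algebra over a field of characteristic different from $2$. Let $M$ be a self-orthogonal $G$-module, not necessarily graded. If $M\cong M^\vee$ and $\ell(M)\leq\ell(G)$, then $M$ is free.
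\end{cor}

\begin{proof}
We may assume that $M\neq 0$ and that the field is algebraically closed. By Lemma~\ref{lem:gradable} we may assume that $M$ is graded. By~\eqref{eq:matlis}, for all $i\geq 1$ we have
$$
\Tor^G_i(M,M)\cong\Tor^G_i(M,M^\vee)\cong\Ext^i_G(M,M)^\vee=0.
$$
Now apply Theorem~\ref{thm:powers} with $m=2$ and $L=G$.
\end{proof}

\begin{para}\label{para:naive}
Let $S=R/I$ with $R$ a regular local ring, and let $B\xrightarrow{\simeq}S$ be a Tate resolution~\cite{Tate} of $S$ over $R$. In general it has infinitely many variables, so the Main Theorem of~\cite{NOY} does not apply to it. Following~\cite{NOY}, a semifree DG $B$-module $N$ is \emph{na\"{\i}vely liftable} to $R$ if the multiplication map $\pi_N\colon N|_R\otimes_RB\to N$ has a section that is a homomorphism of DG $B$-modules. The next result confirms the conclusion of the Na\"{\i}ve Lifting Conjecture of~\cite[Section 7]{NOY} for the modules considered here.
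\end{para}

\begin{cor}\label{cor:naive}
In the setting of~\ref{para:naive}, assume that $S$ satisfies condition {\rm(a)} or {\rm(b)} of Main Theorem. Let $N$ be a semifree resolution over $B$ of an $S$-module $M$ such that $\End_S(M)$ is free. If $\Ext^i_B(N\oplus B,N\oplus B)=0$ for all $i\geq 1$, then $N$ is na\"{\i}vely liftable to $R$.
\end{cor}

\begin{proof}
The quasi-isomorphism $B\to S$ induces an equivalence of derived categories, so $M$ satisfies (AR). By Main Theorem, $M\cong S^r$ for some $r$. Hence there are mutually inverse homotopy equivalences $\varphi\colon N\to B^r$ and $\psi\colon B^r\to N$.

Let $e_1,\ldots,e_r$ be the standard basis of $B^r$. The formula $\widetilde{\psi}(e_jb)=\psi(e_j)\otimes b$ defines a homomorphism of DG $B$-modules with $\pi_N\widetilde{\psi}=\psi$. Write $\psi\varphi=\id_N+\partial h+h\partial$ for a $B$-linear map $h$ of degree $1$. The underlying graded module of $N$ is free and $\pi_N$ is surjective, so $h=\pi_N\widetilde{h}$ for some $B$-linear map $\widetilde{h}$ of degree $1$. Then $\widetilde{\psi}\varphi-\partial\widetilde{h}-\widetilde{h}\partial$ is a section of $\pi_N$.
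\end{proof}

\begin{para}\label{para:limits}
We end by locating the limits of the method. The grading enters only through the length formulas in Lemma~\ref{lem:rho} and~\eqref{eq:length}. These are obtained by evaluating at $t=1$ a rational function whose series expansion need not converge there. We have no substitute for this step over an arbitrary artinian local ring. For a general module $M$, condition (AR) controls $M\lotimes_GM^\vee$ and $M\lotimes_G\omega_G$. Neither complex need have a repeated tensor factor, and without one Theorem~\ref{thm:complex} does not apply.
\end{para}

\end{document}
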